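\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\EX}{\mathbb{E}}
\DeclareMathOperator{\PR}{\mathbb{P}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\minset}{\textsc{MinSet}\xspace}
\newcommand{\linopt}{\textsc{LinOpt}\xspace}

\title{Linear Optimization under Explorable Stochastic Uncertainty\\ via Packing Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study optimization problems whose $n$ cost coefficients are hidden in known intervals and can be revealed by queries. For shortest paths, matchings, knapsack and integer programs, the adversarial competitive ratio is linear in $n$. Megow and Schl\"oter asked whether stochastic values allow a better ratio, although these problems have exponentially many solutions. We answer this question for all linear objectives at once. A single deterministic algorithm, which needs no information on the distributions and allows arbitrary query costs, is $O(\sqrt n)$-competitive for uniformly distributed values and $O(n/\log n)$-competitive for balanced distributions. Both bounds are optimal, already for set selection and knapsack, and they are optimal up to polylogarithmic factors for shortest paths and matchings. The algorithm also has a guarantee on every single input: if at most $\kappa$ values lie in the lowest $1/\kappa$ fraction of their intervals, its ratio is $O(\kappa\log n/\log\log n)$. For constant $\kappa$, no deterministic algorithm does better. The bounds concern query cost. The algorithm takes exponential time, which the last guarantee requires under a standard complexity assumption.
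\end{abstract}

\section{Introduction}

In \emph{explorable uncertainty}, the numbers in an optimization problem are only known to lie in given intervals. An algorithm may pay to learn any of them, and it has to continue until it can prove that some solution is optimal. Its expense is compared with that of the cheapest proof.

We consider this model for an arbitrary linear objective and call the problem \linopt. The input consists of open intervals $I_i=(L_i,U_i)$ and query costs $c_i>0$ for the \emph{elements} $i\in[n]$, a finite set $X\subseteq\mathbb{R}^n_{\ge0}$ of solutions, and a function $g\colon X\to\mathbb{R}$. Each interval hides a value $w_i\in I_i$, and we want to solve
\begin{equation}\tag{\textsc{LinOpt}}
w^*=\min_{x\in X}\ g(x)+\sum_{i=1}^n w_ix_i .
\end{equation}
The term $g$ collects the costs that are known from the start, so $n$ counts only the uncertain coefficients. A query set $Q\subseteq[n]$ is \emph{feasible} if the values in $Q$ determine $w^*$ and an optimal solution. We write $\OPT$ for the minimum cost $c(Q)=\sum_{i\in Q}c_i$ of a feasible set and $\ALG$ for the cost paid by an algorithm. For random values, the competitive ratio is the worst case of $\EX[\ALG]/\EX[\OPT]$. Maximization problems are included by negating the objective.

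Special cases are shortest paths, matchings, knapsack, bounded integer programs in nonnegative variables, and the \emph{set selection problem} \minset, which asks for the cheapest of $m$ explicitly listed sets. With adversarial values, the competitive ratio is $n$ already for two disjoint sets~\cite{EHK}, and linear lower bounds follow for the other problems~\cite{Meissner}.

Megow and Schl\"oter~\cite{MS} proposed to escape this barrier by drawing the values independently from unknown distributions. They assume that the distributions are \emph{$\tau$-balanced}: each value lies in the upper half of its interval with probability at least $\tau$. For \minset they obtain a ratio of $O(\frac1\tau\log^2m)$, with constants that depend on the intervals. Their motivating problems, however, have $m=2^{\Theta(n)}$ solutions, and then even a ratio of $O(\log m)$ says nothing. They ask whether improved ratios are possible for matchings, knapsack and integer programs. As observed in~\cite{Schloeter}, their results rule out the known hard instances but yield no general bound for knapsack. We show that sublinear ratios are possible for every problem in \linopt, and we determine their order of growth.

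\subsection{The Packing Point of View}

The \emph{position} of element $i$ is $\xi_i=(w_i-L_i)/(U_i-L_i)\in(0,1)$. In a maximization problem it is measured from $U_i$. We express the optimal value as a function of the positions:
\[
f(u)=\min_{x\in X}\ g(x)+\sum_{i=1}^n\bigl(L_i+u_i(U_i-L_i)\bigr)x_i,\qquad u\in[0,1]^n .
\]
This function is nondecreasing and concave. For a vector $u$ and a set $C$, let $u_C$ agree with $u$ on $C$ and be zero elsewhere. Then $f(\xi_Q)$ is the lower bound on $w^*$ that querying $Q$ certifies. Let $\bar\xi^Q$ agree with $\xi$ on $Q$ and be one elsewhere. The next lemma restates the covering formulation of~\cite{MS}; its proof is in Appendix~\ref{app:feasible}.

\begin{lemma}\label{lem:feasible}
A set $Q$ is feasible if and only if $f(\xi_Q)=f(\xi)$, and this holds if and only if $f(\xi_Q)=f(\bar\xi^Q)$.
\end{lemma}

The algorithm of~\cite{MS} works with the covering constraints, one for each solution. We work with potential certificates instead. Think of a set $C$ as a candidate if it would certify some bound $\theta$, provided that all its unqueried positions were equal to one. A single candidate will usually disappoint us. But if we query $\lambda$ disjoint candidates and their positions are at least $1/\lambda$, then concavity shows that their union certifies $\theta$. If the candidates cannot be packed even fractionally, duality yields a distribution on the elements that hits every candidate with probability $1/\lambda$. An optimal query set is a candidate, so querying according to this distribution wastes at most a factor $\lambda$. The number of solutions plays no role in either case.

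\subsection{Our Results}

We give one deterministic algorithm for \linopt. It has no parameters and uses no information on the distributions. Its guarantees hold for arbitrary query costs and do not depend on $X$, $g$ or the intervals.

The basic guarantee holds for every realization. Let $\kappa$ be the smallest positive integer such that at most $\kappa$ positions are below $1/\kappa$. Then
\[
\ALG\le O\Bigl(\kappa\cdot\frac{\log n}{\log\log n}\Bigr)\cdot\OPT
\]
(Theorem~\ref{thm:pointwise}). A factor $\Omega(\kappa)$ is necessary even for comparing one sum with a threshold. Hence, in terms of $\kappa$, no linear problem is more than a logarithmic factor harder than this simplest one. We also prove that $\Omega(\log n/\log\log n)$ is necessary for deterministic algorithms when $\kappa\le2$ (Theorem~\ref{thm:tournament}).

For independent values, the same algorithm achieves the ratios in Table~\ref{tab:results} (Theorem~\ref{thm:stochastic}). In the model of~\cite{MS}, the optimal deterministic ratio for \linopt is thus $\Theta(n/\log n)$ for every fixed $\tau\in(0,1)$, and it drops to $\Theta(\log n/\log\log n)$ at $\tau=1$. For uniform values it is $\Theta(\sqrt n)$. More generally, if the positions are i.i.d.\ from any distribution with median at least $1/2$, our algorithm is optimal up to a factor $O(\log^2n)$.

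\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
&Upper bound&\multicolumn{2}{c}{Lower bounds}\\
Positions&all of \linopt&\minset, knapsack&paths, matchings\\
\midrule
$\tau$-balanced, $0<\tau<1$&$O(n/\log n)$&$\Omega(n/\log n)$&$\Omega(n/\log^2n)$\\
density at most $2$&$O(\sqrt n)$&$\Omega(\sqrt n)$&$\Omega(\sqrt n/\log^2n)$\\
$\PR[\xi_i<x]\le(2x)^\beta$&$O(n^{1/(1+\beta)})$&$\Omega(n^{1/(1+\beta)})$&$\Omega(n^{1/(1+\beta)}/\log^2n)$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios for independent values and fixed $\tau$ and $\beta$. The lower bounds hold for randomized algorithms and unit costs. Those for \minset and knapsack hold for known i.i.d.\ positions, and the bound $\Omega(\sqrt n)$ holds for the uniform distribution.}
\label{tab:results}
\end{table}

Much of the literature asks only for an optimal solution and not for its value. We extend the guarantee for single realizations to this variant, given a bound on the two-sided analogue of $\kappa$ (Theorem~\ref{thm:solution}).

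Our algorithms take exponential time, and this cannot be avoided in Theorem~\ref{thm:pointwise}. Feasibility in Lemma~\ref{lem:feasible} depends only on the $L_i$ and $w_i$. So, given the values, we can move the other endpoints to make $\kappa\le2$ without changing $\OPT$. A polynomial-time algorithm with our guarantee would therefore approximate the offline problem within $O(\log n)$. For knapsack, even a factor $n^{1-\varepsilon}$ is impossible unless $\Sigma_2^p=\Delta_2^p$~\cite{Schloeter}.

\subsection{Further Previous Work}

\subsubsection{Previous Work on Query Problems}

The model goes back to Kahan~\cite{Kahan}. Constant ratios are known for problems that reduce to comparisons of single values, such as minimum spanning trees~\cite{Hoffmann,MMS}. The main tool there is the \emph{witness set}~\cite{Bruce}, a small set that meets every feasible query set. Stochastic values have been studied for sorting~\cite{Chaplick} and hypergraph orientation~\cite{Bampis}. For sums of values, the closest work is~\cite{MS}. Its algorithm runs in polynomial time and has the better ratio when $m$ is small, and we borrow its idea of evaluating unqueried elements optimistically.

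Maehara and Yamaguchi~\cite{MY} also query optimistic solutions, for packing integer programs. They bound the number of rounds, and their algorithm can have competitive ratio $\Omega(n)$ for uniform values~\cite{MS}. Schl\"oter~\cite{Schloeter} treats the offline problem for knapsack, and D\"urr et al.~\cite{Duerr} treat non-adaptive queries. We know of no earlier sublinear competitive ratio for solving shortest paths, matchings or knapsack exactly under stochastic explorable uncertainty.

\subsubsection{Previous Work on Function Evaluation}

Comparing with the cheapest certificate is also the objective in the priced information model~\cite{Charikar}. Cicalese and Laber~\cite{CL} evaluate functions by paying for variables at the rates given by a fractional hitting set of the certificates. Our witness steps are their method. What we add is that, for linear optimization, the absence of a good hitting set can be exploited too.

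Allen et al.~\cite{Allen} use read-once DNF formulas to separate expected evaluation cost from expected certificate cost, and Theorem~\ref{thm:paths} uses the same structure. The construction for Theorem~\ref{thm:tournament} iterates a pattern used by G\"o\"os, Pitassi and Watson~\cite{GPW}, in which a certificate consists of one full column and a refutation of every other column.

\subsection{Outline}

Section~\ref{sec:lower} proves the lower bounds for independent values. Section~\ref{sec:framework} presents the algorithm. We analyze it for arbitrary values in Section~\ref{sec:pointwise} and for independent values in Section~\ref{sec:stochastic}. Section~\ref{sec:solution} treats the variant that does not ask for $w^*$.

\section{Lower Bounds for Independent Values}\label{sec:lower}

In this section all intervals are $(0,1)$, so that $w=\xi$, and all query costs are one. We bound the expected cost of deterministic algorithms on a fixed input distribution. The bounds then extend to randomized algorithms by averaging over their random choices.

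\begin{theorem}\label{thm:iid}
Let $D$ be a distribution on $(0,1)$, let $\theta>0$ satisfy $D([\theta,1))\ge1/2$, and let $\mu_h$ be the expected minimum of $h$ independent samples from $D$. For every integer $h\ge\ln n$, there is a \minset instance with $n$ values drawn independently from $D$ on which every algorithm has ratio $\Omega(\min\{n/h,\ \theta/\mu_h\})$. The same holds for knapsack with $n$ uncertain profits.
\end{theorem}

\begin{proof}
Let $q=\lfloor\min\{2^{-16}n,\ h\theta/(24\mu_h)\}\rfloor$. If $q<2h$, the claimed bound is $O(1)$ and holds trivially. So assume $q\ge2h$. Call a set \emph{high} if all its values are at least $\theta$. We first find sets $C_1,\dots,C_M\subseteq[n]$ of size $2h$, where $M=64^h$, with two properties:
\begin{enumerate}
\item For every $Q$ with $|Q|\le q$, fewer than $6q/h$ indices $j$ satisfy $|C_j\cap Q|\ge h$.
\item With probability at least $1-1/n$ over the values, some $C_j$ is high.
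\end{enumerate}
Choose the sets independently and uniformly at random. For a fixed $Q$ of size $q$,
\[
M\cdot\PR[|C_j\cap Q|\ge h]\le64^h\cdot4^h(q/n)^h\le(q/n)^{h/2}.
\]
So $Q$ violates the first property with probability at most $(q/n)^{3q}$. There are at most $(n/q)^{2q}$ such sets $Q$, and hence the first property fails with probability less than $1/2$.

By Hoeffding's inequality, at least $0.45n$ values are at least $\theta$, except with probability $e^{-n/200}$. For such values, each $C_j$ is high with probability at least $0.4^{2h}$, so none is high with probability at most $\exp(-3.2^{2h})\le e^{-n}$. By Markov's inequality, the second property fails with probability at most $2ne^{-n/200}<1/2$, where we use $n\ge2^{16}$. Fix sets with both properties.

The \minset instance consists of all sets that intersect every $C_j$, and of one further set with known value $\theta$. If $C_j$ is high, then $w^*=\theta$ and $C_j$ is a feasible query set. Thus $\EX[\OPT]\le2h+1$.

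Let $Q$ consist of the first $q$ queries of an algorithm, or of all its queries if it stops earlier. Define
\[
Y=\sum_{j:\,C_j\subseteq Q}\ \min_{i\in C_j}\xi_i .
\]
The complement of $Q$, together with a smallest element of each $C_j\subseteq Q$, intersects every $C_j$. Therefore $f(\xi_Q)\le Y$. At the moment when the $h$th element of $C_j$ is queried, the minimum of its other $h$ values has conditional expectation $\mu_h$. This moment occurs for fewer than $6q/h$ indices $j$, so $\EX[Y]\le6q\mu_h/h\le\theta/4$. If $Q$ is feasible, then $Y\ge\theta$ or no $C_j$ is high, which has probability at most $1/4+1/n$. It follows that $\EX[\ALG]\ge q/2$. Appendix~\ref{app:encodings} encodes the instance as a knapsack problem.
\end{proof}

For arbitrary distributions, we use the parameter
\begin{equation}\label{eq:rho}
\rho=\inf_{0<\delta\le1}\Bigl\{\frac1\delta+\sum_{i=1}^n\PR[\xi_i<\delta]\Bigr\}.
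\end{equation}

\begin{coro}\label{cor:iid}
For \minset and knapsack with known i.i.d.\ positions, the competitive ratio is
\begin{enumerate}
\item $\Omega(n/\log n)$ for some $\tau$-balanced distribution, for every fixed $\tau<1$;
\item $\Omega(n^{1/(1+\beta)})$ if $\PR[\xi_i<x]=x^\beta$ for a fixed $\beta>0$, and so $\Omega(\sqrt n)$ for uniform values;
\item $\Omega(\rho/\log n)$ for every distribution with $\PR[\xi_i\ge1/2]\ge1/2$.
\end{enumerate}
\end{coro}

\begin{proof}
(1) Use the value $3/4$ with probability $p=\max\{\tau,1/2\}$ and the value $1/n$ otherwise. For $h=\lceil\ln n/\ln(1/p)\rceil$ we have $\mu_h\le2/n$. Take $\theta=1/2$.

(2) Here $\mu_h\le\int_0^\infty e^{-hx^\beta}dx=O(h^{-1/\beta})$. Take $\theta=2^{-1/\beta}$ and $h=\lceil n^{\beta/(1+\beta)}\rceil$.

(3) We have $\rho\le n+1$ and may assume $\rho\ge2$. For $\delta=2/\rho$, the definition of $\rho$ gives $\PR[\xi_i<\delta]\ge\rho/(2n)$. With $h=\lceil(4n/\rho)\ln n\rceil$, we get $\mu_h\le\delta+n^{-2}\le3/\rho$. Take $\theta=1/2$.
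\end{proof}

The instances above have exponentially many sets or items. With unknown distributions, nearly the same bounds hold for instances with $O(n)$ edges or items.

\begin{theorem}\label{thm:paths}
Consider shortest paths, maximum-weight bipartite matching or knapsack, with $O(n)$ edges or items and independent values. The competitive ratio is $\Omega(n/\log^2n)$ for $\tau$-balanced distributions, for every fixed $\tau<1$. It is $\Omega(n^{1/(1+\beta)}/\log^2n)$ for distributions with $\PR[\xi_i<x]\le(2x)^\beta$, for every fixed $\beta>0$. For $\beta=1$, all densities can be taken to be at most $2$.
\end{theorem}

\begin{proof}
Let $s$ be large, let $0<\eta\le1/2$, and put $k=\lceil\ln(8s)/\eta\rceil$ and $h=\lceil1/\eta\rceil$. Join two vertices by a chain of $s$ bundles $B_1,\dots,B_s$, each made of $k$ parallel edges, and by a direct edge of known length $1/2$. Then $n=sk$ and
\begin{equation}\label{eq:chain}
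f(u)=\min\Bigl\{\frac12,\ \sum_{j=1}^s\min_{i\in B_j}u_i\Bigr\}.
\end{equation}
Appendix~\ref{app:encodings} realizes this function by matchings and by knapsack.

A \emph{low} value is uniform in $(\frac1{4s},\frac1{2s})$, and a \emph{high} value is uniform in $(\frac12,1)$. Under $\PR_0$, every edge is independently low with probability $\eta$ and high otherwise. The distribution $\PR_j$ is the same, except that all edges of $B_j$ are high. We draw the values from $\PR_J$ for a uniformly random $J\in[s]$. Then $B_J$ is feasible, so $\OPT\le k$. With probability at least $7/8$, every other bundle has a low edge, and in that case every feasible set contains $B_J$.

Let $E_j$ be the event that at least $h$ of the first $q=\lfloor hs/8\rfloor$ queries go to $B_j$. Clearly $\sum_j\PR_0[E_j]\le s/8$. Think of the answers for $B_j$ as drawn in advance and handed out in order. The event $E_j$ depends only on the first $h-1$ of them and on the other bundles. Hence
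\[
\PR_0[E_j]\ge(1-\eta)^{h-1}\PR_j[E_j]\ge\tfrac14\PR_j[E_j].
\]
So $E_J$ has probability at most $1/2$, and the algorithm makes more than $q$ queries with probability at least $3/8$. For some fixed $J$, its ratio is therefore $\Omega(hs/k)=\Omega(s/\log s)$.

The choice $\eta=\min\{1/2,1-\tau\}$ gives $\tau$-balanced distributions and $n=\Theta(s\log s)$. The choice $\eta=(4s)^{-\beta}$ gives the stated tail and density bounds and $n=\Theta(s^{1+\beta}\log s)$.
\end{proof}

\section{Algorithmic Framework}\label{sec:framework}

Throughout, $Q$ denotes the set of elements queried so far. Let $\Delta$ be the largest integer with $\Delta!\le16n^2$, so that $\Delta=\Theta(\log n/\log\log n)$.

\subsection{Plans and Fractional Witnesses}

\begin{definition}\label{def:plan}
Let $\F$ be a nonempty family of subsets of $[n]$, and let $\lambda$ be a positive integer.
\begin{enumerate}
\item A \emph{plan} is a sequence $C_1,\dots,C_\lambda\in\F$, with repetitions allowed, whose multiplicities $d_i=|\{j:i\in C_j\}|$ satisfy $\sum_{i\notin Q}\sqrt{d_i!}\le4n$.
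\item A \emph{fractional witness} is a probability vector $z$ on $[n]\setminus Q$ with $z(C)\ge1/\lambda$ for all $C\in\F$.
\end{enumerate}
\end{definition}

A plan is an almost disjoint packing. Every $i\notin Q$ has $d_i\le\Delta$, and the average multiplicity is constant. The first fact is enough for arbitrary values, and the second gives tight bounds for random ones.

\begin{lemma}\label{lem:dichotomy}
If some distribution on $\F$ satisfies $\PR[i\in C]\le1/\lambda$ for all $i\notin Q$, then there is a plan. Otherwise there is a fractional witness.
\end{lemma}

\begin{proof}
In the first case we use randomized rounding~\cite{RT} and draw $\lambda$ sets independently. For $i\notin Q$ we have $\PR[d_i=d]\le\binom\lambda d\lambda^{-d}\le1/d!$. Thus $\EX[\sqrt{d_i!}]\le\sum_{d\ge0}1/\sqrt{d!}<4$, and some outcome is a plan. For the second case, consider the zero-sum game in which one player picks $C\in\F$, the other picks $i\notin Q$, and the second player gains one if $i\in C$. Its value exceeds $1/\lambda$, so the minimax theorem provides $z$.
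\end{proof}

We use fractional witnesses as in~\cite{CL}. We keep a vector $y$ of prepayments, initially zero. A \emph{witness step} adds $\varepsilon z$ to $y$, for the largest $\varepsilon\ge0$ that preserves $y\le c$. It then queries one element $i\notin Q$ with $y_i=c_i$.

\begin{lemma}\label{lem:witness}
Consider a sequence of witness steps with parameter $\lambda$, starting from $y=0$. If a set $C$ belongs to the family $\F$ in every step, then the queries cost at most $\lambda c(C)$ in total.
\end{lemma}

\begin{proof}
Each step raises $y([n])$ by $\varepsilon$ and $y(C)$ by at least $\varepsilon/\lambda$. The queries cost at most $y([n])\le\lambda y(C)\le\lambda c(C)$.
\end{proof}

The \emph{optimistic value} of a set $C$ is $V_Q(C)=f((\bar\xi^Q)_C)$. The algorithm can compute it, it never increases as $Q$ grows, and it is always at least $f(\xi_C)$. The \emph{value} of a plan is $\min_jV_Q(C_j)$. The value of a plan, and the following notion, refer to the set $Q$ for which the plan was made.

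\begin{definition}\label{def:sound}
A plan is \emph{sound} if there are weights $\alpha_1,\dots,\alpha_\lambda\ge0$ with sum one such that $\sum_{j:\,i\in C_j}\alpha_j\le\xi_i$ for all $i\notin Q$.
\end{definition}

\begin{lemma}\label{lem:mix}
A sound plan of value $\theta$ satisfies $f(\xi_{C_1\cup\dots\cup C_\lambda})\ge\theta$.
\end{lemma}

\begin{proof}
Let $u=\sum_j\alpha_j(\bar\xi^Q)_{C_j}$. Concavity gives $f(u)\ge\theta$. For $i\in Q$ we have $u_i\le\xi_i$ because the weights sum to one. For $i\notin Q$ we have $u_i\le\xi_i$ by soundness. Since $u$ vanishes outside the union of the $C_j$, the claim follows by monotonicity.
\end{proof}

\subsection{The Algorithm}

For a budget $K$, let $\B_K=\{C\subseteq[n]:c(C)\le K\}$. We call $K$ \emph{settled} if $f(\xi_Q)\ge V_Q(C)$ for all $C\in\B_K$. This means that the bound certified so far is at least as good as any bound that a set of cost at most $K$ could certify.

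Algorithm~\ref{alg:main} settles geometrically increasing budgets. It knows neither the target $w^*$ nor a suitable $\lambda$. It deals with the first difficulty by searching for the plan of highest value, and with the second by doubling. We call one pass of the outer loop a \emph{trial}, and all trials with the same $K$ form a \emph{phase}.

\begin{algorithm}[ht]
\KwIn{An instance of \linopt.}
$Q\gets\emptyset$; $K\gets\min_ic_i$; $\lambda\gets1$\;
\While{$Q$ is not feasible}{
 Query all elements with $c_i\le\lambda K/n$\label{line:cheap}\;
 $\F\gets\B_K$; $y\gets0$\;
 \While{$\F\ne\emptyset$}{
  \eIf{$\F$ contains a plan of length $\lambda$}{
   Record such a plan of maximum value $\theta$, without querying it\;
   Remove all $C$ with $V_Q(C)\le\theta$ from $\F$\;
  }{
   Perform a witness step with a fractional witness for $\F$\;
  }
 }
 Among the plans recorded in this trial, take one of largest value and query all its sets\label{line:execute}\;
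 \leIf{$K$ is settled}{$K\gets2K$ and $\lambda\gets1$}{$\lambda\gets2\lambda$}
}
\caption{Packing certificates.}\label{alg:main}
\end{algorithm}

Each pass of the inner loop removes a set or queries a new element. So the loop ends, and it records at least one plan.

\begin{lemma}\label{lem:trial}
A trial costs at most $3\lambda K$ and records at most $n+1$ plans. Each set in these plans has at most $n/\lambda$ unqueried elements. The trial settles $K$ if all recorded plans are sound, and also if $\lambda\ge n$.
\end{lemma}

\begin{proof}
Lines~\ref{line:cheap} and~\ref{line:execute} cost at most $\lambda K$ each. A set that is removed last belongs to $\F$ in all witness steps, so these also cost at most $\lambda K$, by Lemma~\ref{lem:witness}.

After a plan of maximum value is recorded, all remaining sets have larger optimistic value. Hence $\F$ contains no further plan until $Q$ changes, which gives the bound $n+1$. After Line~\ref{line:cheap}, every unqueried element costs more than $\lambda K/n$, so a set in $\B_K$ contains at most $n/\lambda$ of them.

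Let $\theta^*$ be the value of the plan chosen in Line~\ref{line:execute}. Every $C\in\B_K$ had optimistic value at most $\theta^*$ when it was removed, and this remains true afterwards. If the chosen plan is sound, Lemma~\ref{lem:mix} gives $f(\xi_Q)\ge\theta^*$ at the end of the trial, so $K$ is settled. If $\lambda\ge n$, Line~\ref{line:cheap} queries every $C\in\B_K$ completely, and then $V_Q(C)=f(\xi_C)\le f(\xi_Q)$.
\end{proof}

\begin{lemma}\label{lem:phases}
The budgets of the executed phases sum to at most $4\,\OPT$. Within phase $K$, the trials up to the first one with $\lambda\ge\lambda^*$ cost at most $12\lambda^*K$, for every $\lambda^*\ge1$.
\end{lemma}

\begin{proof}
Let $O$ be an optimal query set. If a budget $K\ge\OPT$ is settled, then $f(\xi_Q)\ge V_Q(O)\ge f(\xi_O)=f(\xi)$, and the algorithm stops. If any phase is executed, then $O\ne\emptyset$, so the first budget is at most $\OPT$. Thus all budgets are below $2\,\OPT$, and their sum is below $4\,\OPT$. In the second claim, the values of $\lambda$ are distinct powers of two below $2\lambda^*$. They sum to less than $4\lambda^*$, and Lemma~\ref{lem:trial} applies.
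\end{proof}

It remains to determine how large $\lambda$ has to be for plans to be sound.

\section{\linopt with Arbitrary Values}\label{sec:pointwise}

Recall that $\kappa$ is the smallest positive integer such that at most $\kappa$ positions are below $1/\kappa$.

\begin{theorem}\label{thm:pointwise}
On every instance of \linopt and every realization, Algorithm~\ref{alg:main} satisfies
\[
\ALG\le96\,\kappa\Delta\cdot\OPT=O\Bigl(\kappa\cdot\frac{\log n}{\log\log n}\Bigr)\cdot\OPT .
\]
\end{theorem}

\begin{lemma}\label{lem:count}
If at most $t$ positions outside $Q$ are below $1/t$, then every plan of length $\lambda\ge2t\Delta$ is sound.
\end{lemma}

\begin{proof}
These positions occur in at most $t\Delta\le\lambda/2$ sets of the plan. Give equal weights to the other sets. Every $i\notin Q$ that occurs in one of them receives total weight at most $2\Delta/\lambda\le1/t\le\xi_i$.
\end{proof}

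\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
By Lemmas~\ref{lem:trial} and~\ref{lem:count}, a phase ends at the latest with the first trial that has $\lambda\ge2\kappa\Delta$. Now apply Lemma~\ref{lem:phases}.
\end{proof}

The theorem allows arbitrary correlations. For example, if each position is uniform, Markov's inequality gives $\PR[\kappa>t]\le n/t^2$. Hence $\EX[\ALG/\OPT]=O(\sqrt n\,\Delta)$ for every joint distribution with uniform marginals, as long as some query is needed.

Neither factor in the theorem can be dropped. For $\kappa$, we adapt the example of~\cite{EHK}. Let $2\le t<n$, use intervals $(0,1)$ and unit costs, and compare $\sum_iw_i$ with the known value $3/4$. Give the value $1/t$ to the first $t$ elements queried and the value $3/4$ to all others. Then $\kappa\le t$, $\OPT=1$ and $\ALG\ge3t/4$. The second factor requires a different construction.

\begin{theorem}\label{thm:tournament}
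Every deterministic algorithm for \linopt has ratio $\Omega(\log n/\log\log n)$ on some instance with unit costs, integer solution vectors, and all positions in $[1/2,3/4]$.
\end{theorem}

Fix $r\ge3$, and let $b=r^2$ and $k=rb^{r-1}$. Consider the complete $b$-ary tree of height $r$. It has $b^r=rk$ leaves, which have height zero. A \emph{tournament} $\sigma$ selects one child of each inner node. Following selected children from a node leads to the \emph{winner} of that node, and the winner of the root is the \emph{champion}. The \emph{score} $\sigma(\ell)$ of a leaf $\ell$ is the largest height of a node that it wins.

Let $T_\sigma$ be the set of leaves that are selected or have a selected ancestor. The selected nodes of each height account for $b^{r-1}$ leaves, so $|T_\sigma|\le k$.

\begin{lemma}\label{lem:champion}
Take at least one and at most $r$ tournaments, and let $W$ be the intersection of their sets $T_\sigma$. If they assign the same score to each leaf of $W$, then some leaf of $W$ has score $r$.
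\end{lemma}

\begin{proof}
We walk down from the root. A tournament is \emph{served} once the walk has entered a node that it selects. As long as some tournament is unserved, we move to the child that it selects. After at most $r$ steps, all are served. Suppose that the last step goes from $v$ to $u$, on behalf of $\sigma$, and let $h$ be the height of $v$. All leaves below $u$ belong to $W$. In particular, this holds for the winner $\ell$ of $u$ in $\sigma$, which has score at least $h$.

Suppose that $v$ is not the root. Then the previous step was made on behalf of a tournament $\sigma'$ that selects $v$. Since $\sigma'(\ell)=\sigma(\ell)\ge h$, the leaf $\ell$ wins $v$ in $\sigma'$, and so $\sigma'(\ell)>h$. But then $\sigma(\ell)>h$, which means that $\sigma$ selects $v$ and was served before the last step. This is a contradiction. So $v$ is the root, and $\ell$ has score $r$.
\end{proof}

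\begin{proof}[Proof of Theorem~\ref{thm:tournament}]
We build an instance with $n=r^{O(r)}$ elements and intervals $(0,1)$ that forces a ratio of $r/6$. Other values of $n$ are handled by adding irrelevant elements.

\textbf{The instance.} Let $p\in[k,2k]$ be a prime. There are $b^{(b^r-1)/(b-1)}\le b^{2b^{r-1}}\le p^{k/r}$ tournaments, so we can give each its own polynomial over $\mathbb{F}_p$ of degree less than $k/r$. Let $Z_\sigma\subseteq[k]\times\mathbb{F}_p$ be the graph of this polynomial on $k$ fixed points. Two such sets share fewer than $k/r$ points. Hence any $r+1$ of them cover at least $(r+1)k-\binom{r+1}2\frac kr=(r+1)k/2$ points.

The instance has one element for each point of $[k]\times\mathbb{F}_p$ and a pair of elements for each leaf. We encode a score $j$ by the pair
\[
\gamma(j)=\Bigl(\frac12+\frac{j^2}{4r^2},\ \frac12+\frac{(r-j)^2}{4r^2}\Bigr).
\]
As a function of $j$, the expression $(r-j_0)\gamma_1(j)+j_0\gamma_2(j)$ equals a constant plus $(j-j_0)^2/(4r)$. So a convex combination of such pairs is at most $\gamma(j_0)$ in both coordinates only if all its weight is on $j_0$.

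Let $v^\sigma$ be the vector with entries $\gamma(\sigma(\ell))$ on the pairs of the leaves $\ell\in T_\sigma$, with entries $1/2$ on $Z_\sigma$, and with zeros elsewhere. The set $P=\operatorname{conv}\{v^\sigma\}+\mathbb{R}^n_{\ge0}$ is an upward closed rational polyhedron. It is therefore described by finitely many inequalities $x^\top u\ge a_x$ with distinct nonzero vectors $x\in\mathbb{Z}^n_{\ge0}$. Let $X$ consist of these vectors, with $g(x)=-a_x$, and of the zero vector, with $g(0)=0$. Then $f\le0$, and $f(u)=0$ if and only if $u\in P$.

\textbf{The adversary.} All elements of $[k]\times\mathbb{F}_p$ have value $1/2$. A leaf is \emph{touched} once one of its two elements is queried. At that moment, it receives the values $\gamma(j)$, where $j$ is the height of the largest subtree that contains it and has no untouched leaf. After the algorithm stops, we touch the remaining leaves in any order and apply the same rule. The resulting scores are those of the tournament $\sigma^*$ in which every node selects the child that is completed last. Its champion is the leaf that is touched last. Since $\xi\ge v^{\sigma^*}$, we have $w^*=0$, and the support of $v^{\sigma^*}$ is feasible. Thus $\OPT\le3k$.

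Suppose that the algorithm stops with $|Q|<rk/2$. Then it has not touched the champion. By Lemma~\ref{lem:feasible}, $\xi_Q$ dominates a convex combination of vectors $v^\sigma$. The support of each vector with positive weight lies in $Q$. In particular $Z_\sigma\subseteq Q$, so there are at most $r$ such vectors. A leaf $\ell$ that lies in all their sets $T_\sigma$ has been touched, and by the property of $\gamma$, all these tournaments give it the score $\sigma^*(\ell)$. By Lemma~\ref{lem:champion}, one such leaf has score $r$, so the algorithm has touched the champion after all. This contradiction shows that $\ALG\ge rk/2\ge(r/6)\,\OPT$.
\end{proof}

Fixed values with positions at least $1/2$ are $1$-balanced distributions, and every realization of such distributions has $\kappa\le2$. Hence the optimal deterministic ratio for $\tau=1$ is $\Theta(\log n/\log\log n)$.

\section{\linopt under Stochastic Uncertainty}\label{sec:stochastic}

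We now assume that the values are independent, with unknown and possibly different distributions.

\begin{theorem}\label{thm:stochastic}
For \linopt with arbitrary query costs, Algorithm~\ref{alg:main} has competitive ratio
\begin{enumerate}
\item $O(n\log(2/\tau)/\log n)$ if the distributions are $\tau$-balanced;
\item $O_\beta((\phi n)^{1/(1+\beta)})$ if $\PR[\xi_i<x]\le\phi x^\beta$ for all $i$ and $x>0$, where $\phi\ge1$ and $\beta>0$, and so $O(\sqrt{\phi n})$ if the positions have densities at most $\phi$;
\item $O((\rho+\log n)\Delta)$ for arbitrary distributions, with $\rho$ as in~\eqref{eq:rho}.
\end{enumerate}
\end{theorem}

Two dependencies need care. The random variable $\OPT$ is correlated with the course of the algorithm, and the plan in Line~\ref{line:execute} may be chosen after some of its elements have been queried. The next lemma handles both.

\begin{lemma}\label{lem:reduction}
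Let $\lambda^*\ge1$. Suppose that, for every $Q$ and every $\lambda$ with $\lambda^*\le\lambda<n$, each fixed plan of length $\lambda$ whose sets have at most $n/\lambda$ elements outside $Q$ is sound with probability at least $1-n^{-2}$. Then $\EX[\ALG]\le(48\lambda^*+96)\EX[\OPT]$.
\end{lemma}

\begin{proof}
Condition on a history in which phase $K$ starts. The trials up to the first one with $\lambda\ge\lambda^*$ cost at most $12\lambda^*K$. If that trial has $\lambda\ge n$, it ends the phase. Otherwise, consider the at most $n+1$ plans that it records. Each plan is determined by the values seen before it is recorded. Its soundness depends only on the other values, which at that time are still independent with their original distributions. By a union bound, all these plans are sound, and the phase ends, with probability at least $1-2/n$. In any case, the phase costs at most $12nK$, by Lemmas~\ref{lem:trial} and~\ref{lem:phases}. Its conditional expected cost is thus at most $(12\lambda^*+24)K$. Finally, Lemma~\ref{lem:phases} gives $\sum_KK\cdot\PR[\text{phase $K$ starts}]\le4\EX[\OPT]$.
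\end{proof}

We use the following Chernoff bound (see~\cite{MU}). If $Z$ is a sum of independent variables with values in $[0,1]$ and $a\ge6\EX[Z]$, then $\PR[Z\ge a]\le2^{-a}$.

\begin{proof}[Proof of Theorem~\ref{thm:stochastic}]
We verify the hypothesis of Lemma~\ref{lem:reduction} for a suitable $\lambda^*$. It holds vacuously for $\lambda^*=n$, so we may assume that $n$ exceeds a constant, which in Case~(2) depends on $\beta$.

\textbf{Case (1).} Let $\lambda^*=2n\ln(2/\tau)/\ln n$ and $k=n/\lambda$. Then $k\le\ln n$ and $\tau^k\ge n^{-1/2}$. Each set of the plan shares an element outside $Q$ with at most $k\Delta$ others. So we can greedily pick at least $\lambda/(k\Delta+1)\ge2\lceil n^{3/4}\rceil$ sets that are pairwise disjoint outside $Q$. Independently and with probability at least $n^{-1/2}$, each of them has all its positions outside $Q$ at least $1/2$. Two of them have this property, except with probability $2\exp(-n^{1/4})\le n^{-2}$. Giving weight $1/2$ to each of the two shows that the plan is sound.

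\textbf{Case (2).} Call $i\notin Q$ \emph{overloaded} if $\xi_i<2d_i/\lambda$, and let $Z$ be the sum of $d_i$ over the overloaded elements. If $Z\le\lambda/2$, then at least $\lambda/2$ sets contain no overloaded element. Equal weights on these sets put at most $2d_i/\lambda\le\xi_i$ on each of their elements $i\notin Q$, so the plan is sound. With the constant $A_\beta=\max_{d\in\mathbb{N}}d^{1+\beta}/\sqrt{d!}$, Definition~\ref{def:plan} gives
\[
\EX[Z]\le\phi\Bigl(\frac2\lambda\Bigr)^\beta\sum_{i\notin Q}d_i^{1+\beta}\le\phi\Bigl(\frac2\lambda\Bigr)^\beta\cdot4A_\beta n .
\]
This is at most $\lambda/12$ for $\lambda\ge\lambda^*=(48\cdot2^\beta A_\beta\phi n)^{1/(1+\beta)}$. The Chernoff bound, applied to $Z/\Delta$, yields $\PR[Z\ge\lambda/2]\le2^{-\lambda/(2\Delta)}\le n^{-2}$.

\textbf{Case (3).} Choose $\delta$ such that the expression in~\eqref{eq:rho} is at most $2\rho$, and let $t=12\rho+2\log_2n$. Then $1/t\le\delta$. By the Chernoff bound, at most $t$ positions are below $\delta$, except with probability $n^{-2}$. By Lemma~\ref{lem:count}, we can take $\lambda^*=2t\Delta$.
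\end{proof}

Together with Corollary~\ref{cor:iid} and Theorem~\ref{thm:paths}, this proves the bounds in Table~\ref{tab:results}. The third bounds of Theorem~\ref{thm:stochastic} and Corollary~\ref{cor:iid}, with the trivial lower bound of one, differ by a factor $O(\log^2n)$.

\section{Identifying a Solution without Its Value}\label{sec:solution}

In this section, a query set is feasible as soon as some solution is optimal for all values that are consistent with it, and $\OPT$ refers to this weaker requirement. The vectors in $X$ may have entries of both signs. Both endpoints of an interval matter now.

\begin{theorem}\label{thm:solution}
Suppose that we are given an integer $t\ge2$ such that at most $t$ positions lie outside $[1/t,1-1/t]$. Then a deterministic algorithm identifies an optimal solution at cost $O(t\Delta)\cdot\OPT$.
\end{theorem}

The new difficulty is that different candidates may certify different solutions, in which case they cannot be averaged. We show that in a well-spread family, many candidates certify essentially the same solution.

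Rescale $X$ and adjust $g$ so that the objective at $u\in[0,1]^n$ is $g(x)+u^\top x$. Call a coordinate of $u$ \emph{extreme} if it lies outside $[1/t,1-1/t]$. A point $u\in(0,1)^n$ is \emph{plausible} if it agrees with $\xi$ on $Q$ and has at most $t$ extreme coordinates. Let $\F_K$ consist of the sets $C\in\B_K$ for which there are a plausible point $u^C$ and a solution $x^C$ that is optimal at every point of $[0,1]^n$ agreeing with $u^C$ on $C$. Fix such a pair for every $C$, and put $\Lambda=50t\Delta$.

\begin{lemma}\label{lem:agree}
Let $\pi$ be a distribution on $\F_K$ with $\PR[i\in C]\le1/\Lambda$ for all $i\notin Q$. Then there is a subfamily of probability at least $1/2$ whose solutions $x^C$ agree on all coordinates outside $Q$.
\end{lemma}

\begin{proof}
Write $\|d\|_A=\sum_{i\in A\setminus Q}|d_i|$, and let $B^C$ be the set of extreme coordinates of $u^C$ outside $Q$.

Consider $C,C'\in\F_K$ and $d=x^C-x^{C'}$. Let $v$ agree with $u^C$ on $C\cup Q$, and elsewhere set $v_i=1$ if $d_i>0$ and $v_i=0$ otherwise. Let $v'$ agree with $u^{C'}$ on $C'\cup Q$, and elsewhere make the opposite choice. Since $x^C$ is optimal at $v$ and $x^{C'}$ is optimal at $v'$, we have $(v-v')^\top d\le0$.

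In this inner product, the coordinates in $Q$ contribute zero, and a coordinate in $C\cap C'$ contributes at least $-|d_i|$. Every other coordinate contributes a positive multiple of $|d_i|$, and the factor is at least $1/t$ unless $i\in B^C\cup B^{C'}$. Consequently,
\begin{align}
\|d\|_{C\cap C'}=0\ &\Longrightarrow\ \|d\|_{[n]}=0,\label{eq:zero}\\
\|d\|_{[n]\setminus(B^C\cup B^{C'})}&\le(t+1)\,\|d\|_{C\cap C'}.\label{eq:overlap}
\end{align}

Now draw $C_1,C_2,C_3$ independently from $\pi$, with solutions $x^1,x^2,x^3$ and extreme sets $B_1,B_2,B_3$. We claim that, with probability at least $1/2$, the following hold whenever $\{a,b,e\}=\{1,2,3\}$:
\[
B_a\cap C_b=\emptyset,\qquad
\|x^a-x^b\|_{C_e\setminus(B_a\cup B_b)}\le\frac{12}\Lambda\,\|x^a-x^b\|_{[n]\setminus(B_a\cup B_b)}.
\]
Indeed, the conditions of the first kind fail with total probability at most $6t/\Lambda\le0.12$. Each of the three conditions of the second kind fails with probability at most $1/12$, by Markov's inequality over the choice of $C_e$.

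Assume that all conditions hold, and let $N_{ab}=\|x^a-x^b\|_{C_a\cap C_b}$. The set $C_a\cap C_b$ avoids $B_1\cup B_2\cup B_3$. Using the triangle inequality, the conditions of the second kind, and~\eqref{eq:overlap}, we obtain
\[
N_{ab}\le\|x^a-x^e\|_{C_b\setminus(B_a\cup B_e)}+\|x^b-x^e\|_{C_a\setminus(B_b\cup B_e)}\le\frac{12(t+1)}\Lambda(N_{ae}+N_{be}).
\]
The factor on the right is less than $1/2$. Summing the three inequalities shows that all $N_{ab}$ vanish, and by~\eqref{eq:zero} the solutions agree outside $Q$. So two independent samples agree with probability at least $1/2$, and some class of agreeing solutions has probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solution}]
Unless the empty set is feasible, we try budgets $K$ that start at $\min_ic_i$ and double. For each $K$, we reset $y$ and perform witness steps for $\F_K$ with parameter $\Lambda$, until $\F_K$ is empty or admits a distribution $\pi$ as in Lemma~\ref{lem:agree}. The family only shrinks as $Q$ grows, so these steps cost at most $\Lambda K$, by Lemmas~\ref{lem:dichotomy} and~\ref{lem:witness}. If it becomes empty, then $K<\OPT$, because $\xi$ is plausible. In this case we move to the next budget.

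Otherwise, we condition $\pi$ on the subfamily from Lemma~\ref{lem:agree}. Lemma~\ref{lem:dichotomy} gives a plan $C_1,\dots,C_\lambda$ in this subfamily with $\lambda=\Lambda/2$. We query its sets and stop. The total cost is $O(\Lambda)\cdot\OPT$, and it remains to show feasibility. In the following, $Q$ is the set of queries made before the plan is executed.

The objective values of two solutions $x^{C_j}$ differ by a constant on the points that agree with $\xi$ on $Q$. Each solution is optimal at one of these points, so the constant is zero. Hence $x=x^{C_1}$ is optimal at every point that agrees with $u^{C_j}$ on $Q\cup C_j$, for every $j$.

The proof of Lemma~\ref{lem:count}, applied to the numbers $\min\{\xi_i,1-\xi_i\}$, gives weights $\alpha_j$ such that
\[
p_i:=\sum_{j:\,i\in C_j}\alpha_j\le\min\{\xi_i,1-\xi_i\}\qquad\text{for all }i\notin Q .
\]
Let $s_i=\sum_{j:\,i\in C_j}\alpha_ju_i^{C_j}\in[0,p_i]$. Take any $u\in[0,1]^n$ that agrees with $\xi$ on $Q\cup C_1\cup\dots\cup C_\lambda$. Let $v^j$ agree with $u^{C_j}$ on $Q\cup C_j$, and set $v^j_i=(u_i-s_i)/(1-p_i)$ elsewhere. These entries lie in $[0,1]$, because $p_i\le u_i\le1-p_i$. Moreover, $u=\sum_j\alpha_jv^j$. Since $x$ is optimal at every $v^j$, it is optimal at $u$.
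\end{proof}

For independent uniform values, the assumption holds for $t=\lceil4\sqrt n\rceil$ except with probability $2^{-t}$. We let the algorithm query everything if $K$ exceeds $2c([n])$ or its final set is infeasible. With unit costs, this gives a competitive ratio of $O(\sqrt n\log n/\log\log n)$.

\section{Final Remarks}

The linear lower bounds for sums under explorable uncertainty depend on many values lying very close to an endpoint of their interval. The parameter $\kappa$ measures this effect, and it determines the worst-case competitive ratio of linear optimization up to a factor $O(\log n/\log\log n)$. The number of solutions does not enter.

Several questions remain open. Our lower bounds leave room for a ratio of $O(\kappa+\log n/\log\log n)$, and Theorem~\ref{thm:tournament} does not cover randomized algorithms. For shortest paths and matchings, a polylogarithmic gap remains. The distributions in Theorem~\ref{thm:paths} have bounded density but are not uniform, so these two problems may admit much better ratios for exactly uniform values. Finally, we do not know whether they admit a ratio of $n^{1-\varepsilon}$ for bounded densities in polynomial time.

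\appendix

\section{Characterization of Feasible Query Sets}\label{app:feasible}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
If $Q$ is feasible, then $f$ is constant on the points of $(0,1)^n$ that agree with $\xi$ on $Q$. By continuity, $f(\xi_Q)=f(\bar\xi^Q)$. By monotonicity, this equation implies $f(\xi_Q)=f(\xi)$.

Now assume $f(\xi_Q)=f(\xi)$, and let $x$ be optimal at $\xi$. Its objective value at $\xi_Q$ is at least $f(\xi_Q)$, so it does not decrease when we pass from $\xi$ to $\xi_Q$. As all positions are positive, $x_i=0$ for $i\notin Q$. Hence $x$ has value $f(\xi_Q)$ at every point $u$ that agrees with $\xi$ on $Q$. Since $f(u)\ge f(\xi_Q)$, the solution $x$ is optimal at all these points, and $Q$ is feasible.
\end{proof}

\section{Encodings as Matching and Knapsack Problems}\label{app:encodings}

By Lemma~\ref{lem:feasible}, the feasible query sets depend only on $f$ and $\xi$, and adding a constant to $f$ does not change them. So it suffices to build maximization problems whose optimal value is a constant minus $f(u)$. Each uncertain profit below has the form $a-u_i$ with interval $(a-1,a)$, so its position is $u_i$.

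\paragraph{Theorem~\ref{thm:iid} as a knapsack problem.} The capacity is $W=2^{n+1}$. Element $i$ becomes an item of size $2^{i-1}$ and profit $2^i-u_i$. For every set $S\subseteq[n]$ of the instance, add an item of size $W-\sum_{i\in S}2^{i-1}$ whose known profit is twice its size. Add one more item of size $W$ and profit $2W-\theta$. A packing of size less than $W$ has profit at most $2W-2$. The items with known profit have size more than $W/2$, and all other items together have size less than $W/2$. So a packing of size $W$ contains exactly one item with known profit, and the binary expansion of the remaining capacity determines the rest. The optimal profit is $2W-f(u)$.

\paragraph{Function~\eqref{eq:chain} as a knapsack problem.} An element $i\in B_j$ becomes an item of size $(k+1)^{j-1}$ and profit $2(k+1)^{j-1}-u_i$. The capacity is $W=\sum_{j=1}^s(k+1)^{j-1}$, and one more item has size $W$ and profit $2W-1/2$. Again, only packings of size $W$ can be optimal. Expansions in base $k+1$ are unique, so such a packing consists either of the extra item or of one item from each bundle. The optimal profit is $2W-f(u)$.

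\paragraph{Function~\eqref{eq:chain} as a matching problem.} Take vertices $a_1,b_1,\dots,a_s,b_s$. For each $i\in B_j$, join $a_j$ to $b_j$ by a new path of three edges with profits $2-u_i$, $2$ and $2$. Add the edges $b_ja_{j+1}$ for $j<s$ with profit $2$, and the edge $b_sa_1$ with profit $3/2$. The graph is bipartite; let $N$ be its number of vertices. A matching that is not perfect has profit at most $N-2$. A perfect matching uses either the middle edge or both outer edges of each path. It therefore contains either all added edges, for a profit of $N-1/2$, or the outer edges of exactly one path from each bundle. The optimal profit is $N-f(u)$.

\end{document}
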